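\documentclass[a4paper,11pt]{amsproc}

\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\title[The rate of equidistribution of word values]{On the optimal rate of equidistribution of word values in symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\unif}{\mu_{\rm unif}}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
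\DeclareMathOperator{\ex}{ex}

\begin{document}

\begin{abstract}
For regular and for non-singular words with constants in $S_n$, we show that the symmetrized distribution of word values has Kantorovich--Rubinstein distance $O(\ln(n)/n)$ from the uniform distribution. This order is optimal. For a non-trivial word without constants that is not a proper power, the distance is $O(1/n)$, and on the alternating group the word values equidistribute even in the $L^1$-metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S_n$ be the group of permutations of $\Omega=\{1,\dots,n\}$ and let $\F_r$ be the free group with basis $x_1,\dots,x_r$. An element $w$ of the free product $S_n\ast\F_r$ is a \emph{word with constants}. Substituting independent uniformly random permutations for the variables turns $w$ into a random permutation, whose law we denote by $\mu_w$. We want to know how far $\mu_w$ is from the uniform measure $\unif$.

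Alekseev, Schneider and Thom \cite{AST} measure this with the Kantorovich--Rubinstein metric. Put $d(\pi,\tau)=\frac1n|\{p\in\Omega\mid p\pi\neq p\tau\}|$ for $\pi,\tau\in S_n$. For probability measures $\mu,\nu$ on $S_n$, let $d(\mu,\nu)$ be the minimum of $\E\, d(\pi,\tau)$ over all couplings $(\pi,\tau)$ of $\mu$ and $\nu$. Let $\Sigma(\mu)$ be the average of all conjugates of $\mu$, so that $\Sigma(\mu_w)=\mu_w$ for $w\in\F_r$.

We also use their terminology for words. Write $w=c_0y_1c_1\cdots y_lc_l$ in reduced form, with $c_j\in S_n$ and $y_j\in\{x_1^{\pm1},\dots,x_r^{\pm1}\}$. The number $l$ is the \emph{length} of $w$. A constant $c_j$ with $0<j<l$ is \emph{critical} if $y_{j+1}=y_j^{-1}$. The word $w$ is \emph{regular} if it is not conjugate into $S_n$ and no critical constant of $w^2$ has a fixed point. It is \emph{non-singular} if $y_1\cdots y_l\ne1$ in $\F_r$. Our starting point is their main theorem.

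\begin{theorem}[{\cite[Theorem 1.2]{AST}}]\label{thm:old}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that all regular words $w\in S_n\ast\F_r$ of length $l$ satisfy
$d(\Sigma(\mu_w),\unif)\leq c_\varepsilon l^2n^{-1/3+\varepsilon}$.
\end{theorem}

We replace $n^{-1/3+\varepsilon}$ by the correct order of magnitude, at no cost in $l$, and we cover a second class of words. Let $H_n=1+\frac12+\dots+\frac1n\le 1+\ln(n)$.

\begin{theorem}\label{thm:main}
Let $w\in S_n\ast\F_r$ have length $l\geq1$.
\begin{enumerate}[(i)]
\item If $w$ is regular, then
$$d(\Sigma(\mu_w),\unif)\leq\frac{2l^2H_n}{n}.$$
\item If $w$ is non-singular, then, with a constant $K_l$ depending only on $l$,
$$d(\Sigma(\mu_w),\unif)\leq\frac{5l^2H_n+K_l}{n}.$$
\end{enumerate}
\end{theorem}

Part (ii) proves Conjecture 2 of \cite{AST}. Conjecture 1 of that paper predicts that $\Sigma$ can asymptotically be omitted for regular words of bounded length. This is false, see Example \ref{ex:counter}.

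The next result shows that the order $\ln(n)/n$ cannot be improved, and that among words without constants exactly the proper powers need the logarithm. By a \emph{non-power} we mean a non-trivial element of $\F_r$ which is not of the form $u^m$ with $m\ge2$.

\begin{theorem}\label{thm:rate}
Let $w\in\F_r$ be non-trivial. If $w$ is a non-power, then $d(\mu_w,\unif)=O_w(1/n)$. Otherwise,
$$d(\mu_w,\unif)\geq\frac{\ln(n)-O_w(1)}{2n}.$$
\end{theorem}

The order $1/n$ is in general best possible too: if $w$ takes only even values, then $d(\mu_w,\unif)\ge1/n$ for $n\geq2$. For non-powers we show that parity is in fact the only obstruction to convergence in the norm $\|\mu\|_1=\sum_\pi|\mu(\pi)|$, where no transport of mass is allowed. For $\chi\in\{\pm1\}^r$, let $\mu_{w,\chi}$ be the law of $w(\sigma_1,\dots,\sigma_r)$ when each $\sigma_i$ is conditioned to have sign $\chi_i$. Let $\nu_{+1}$ and $\nu_{-1}$ be the uniform measures on $A_n$ and on $S_n\setminus A_n$.

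\begin{theorem}\label{thm:L1}
Let $w\in\F_r$ be a non-power and $\chi\in\{\pm1\}^r$. Then
$$\lim_{n\to\infty}\|\mu_{w,\chi}-\nu_{w(\chi)}\|_1=0.$$
\end{theorem}

Convergence in $L^1$ was known for special words, by character theory. Garion and Shalev \cite{GS} treated the commutator, Larsen and Shalev \cite{LS} further families including $x_1^ax_2^b$, and Larsen, Shalev and Tiep \cite{LST} all products of two non-trivial words in disjoint sets of variables. For an arbitrary non-power, Nica \cite{Nica} proved that the number of cycles of a fixed length $k$ is asymptotically Poisson with mean $1/k$. Such local statistics are now understood very precisely, see \cite{PP,HP,TaShma}. The theorems above require control of cycles of all lengths up to $n$. For general words we know of no earlier bound on $d(\mu_w,\unif)$ better than Theorem \ref{thm:old}.

In Section \ref{sec:reduction} we derive the theorems from three propositions, which are then proved in Sections \ref{sec:cycles} and \ref{sec:switch}. All arguments are combinatorial. Taking $\chi=(1,\dots,1)$ in Theorem \ref{thm:L1}, or averaging over $\chi$, gives the following.

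\begin{corollary}
Let $w\in\F_r$ be a non-power. The $L^1$-distance between the distribution of values of $w\colon A_n^r\to A_n$ and the uniform measure on $A_n$ tends to zero. In particular $|w(A_n^r)|/|A_n|\to1$. If some variable has odd exponent sum in $w$, then also $\|\mu_w-\unif\|_1\to0$.
\end{corollary}

\section{Cycle counts and invariant measures}\label{sec:reduction}

Permutations act on the right. We write $C_k(\pi)$ for the number of $k$-cycles of $\pi$, and we put $C_{\le k}=(C_1,\dots,C_k)$ and $\cyc=\sum_kC_k$. Throughout, $\sigma=(\sigma_1,\dots,\sigma_r)$ is uniformly distributed on $S_n^r$. The upper bound in the first lemma is a variant of the merging argument in \cite[Lemma 2.1]{AST}.

\begin{lemma}\label{lem:merge}
If $(\pi,\tau)$ is a coupling of two probability measures $\mu,\nu$ on $S_n$, then
$$|\E\cyc(\pi)-\E\cyc(\tau)|\le n\,d(\Sigma(\mu),\Sigma(\nu))\le\E\sum_k|C_k(\pi)-C_k(\tau)|.$$
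\end{lemma}

\begin{proof}
Permutations at distance $a/n$ differ by at most $a$ transpositions, so their numbers of cycles differ by at most $a$. This gives the first inequality.

For the second, match as many cycles of $\pi$ as possible with cycles of $\tau$ of the same length. Suppose that $N$ cycles of $\pi$ and $N'$ cycles of $\tau$ remain, so that $N+N'=\sum_k|C_k(\pi)-C_k(\tau)|$. Merging the remaining cycles into one changes at most $N$ values of $\pi$ and at most $N'$ values of $\tau$, and the two results are conjugate. So some conjugate $\tau'$ of $\tau$ satisfies $n\,d(\pi,\tau')\le N+N'$. Conjugating the pair $(\pi,\tau')$ by an independent uniform permutation yields a coupling of $\Sigma(\mu)$ and $\Sigma(\nu)$.
\end{proof}

Conjugating $w$ in $S_n\ast\F_r$ does not affect the cycle type of $w(\sigma)$. It therefore suffices to consider expressions
\begin{equation}\label{eq:form}
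w=y_1c_1y_2c_2\cdots y_lc_l,\qquad l\geq 1,
\end{equation}
with indices read modulo $l$. For such an expression, let $\kappa$ be the sum of $|\fix(c_j)|$ over all $j\in\mathbb Z/l$ with $y_{j+1}=y_j^{-1}$.

\begin{proposition}\label{prop:cycles}
Let $w$ be as in \eqref{eq:form}.
\begin{enumerate}[(i)]
\item We have $\E\cyc(w(\sigma))\le\frac\kappa2+\frac{l(l+1)}2H_n$.
\item If $y_1\cdots y_l\neq1$, then $\E\cyc(w(\sigma))\le4l^2H_n+K_l$, where $K_l$ depends only on $l$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\ge3$, since otherwise the bounds exceed $1$. A uniform permutation has $H_n$ cycles on average, so Lemma \ref{lem:merge} gives
$$n\,d(\Sigma(\mu_w),\unif)\le\E\cyc(w(\sigma))+H_n.$$
Part (ii) now follows from Proposition \ref{prop:cycles}(ii).

Let $w$ be regular. Write $w=uvu^{-1}$ without cancellation of variables and with $u$ as long as possible. Then $v$ has positive length, and no variables cancel in $w^2=uvvu^{-1}$. Moving the leading constant of $v$ to its end gives a conjugate of $w$ of the form \eqref{eq:form} and of length at most $l$. Every constant entering the definition of $\kappa$ is a critical constant of $w^2$, so $\kappa=0$. Since $l(l+1)/2+1\le2l^2$, part (i) follows from Proposition \ref{prop:cycles}(i).
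\end{proof}

For the rest of this section, $w\in\F_r$ is a fixed non-power and implied constants may depend on $w$. We abbreviate $C_k=C_k(w(\sigma))$ and write $e_k=(0,\dots,0,1)\in\mathbb Z^k$. The next proposition governs the cycles of length $o(n)$, and the one after it governs the longer ones.

\begin{proposition}\label{prop:short}
There is $\delta\in(0,1)$, depending on $w$, such that uniformly for $1\le k\le\delta n$ and $g\colon\mathbb Z^k\to[-1,1]$,
$$k\,\E[C_k\,g(C_{\le k}-e_k)]=\E\,g(C_{\le k})+O(k/n).$$
\end{proposition}

\begin{proposition}\label{prop:long}
For every $\chi\in\{\pm1\}^r$ we have, uniformly over all $3$-cycles $\rho\in S_n$,
$$\lim_{n\to\infty}\sum_{\pi\in S_n}|\mu_{w,\chi}(\pi)-\mu_{w,\chi}(\rho\pi)|=0.$$
\end{proposition}

The choice $g=1$ in Proposition \ref{prop:short} gives
\begin{equation}\label{eq:mean}
\E C_k=1/k+O(1/n)\qquad(k\le\delta n).
\end{equation}
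For general $g$, the proposition is an approximate form of the identity behind the Stein--Chen method \cite{Chen}. It yields the following analogue of a theorem of Arratia and Tavar\'e \cite{AT} on uniform permutations. Let $X_1,X_2,\dots$ be independent Poisson variables with $\E X_k=1/k$.

\begin{lemma}\label{lem:poisson}
\begin{enumerate}[(i)]
\item There is a coupling with $\E\sum_{k\le\delta n}|C_k-X_k|=O(1)$.
\item For $b\le\delta n$ and every $\chi$, the law of $C_{\le b}$ under $\mu_{w,\chi}$ has $L^1$-distance $O(b/n)$ from the law of $(X_1,\dots,X_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k\le\delta n$. For $c\in\mathbb Z^{k-1}$ and $i\ge0$ put $f(c,i)=\Prob(C_{\le k}=(c,i))$ and $\Delta(c,i)=(i+1)f(c,i+1)-f(c,i)/k$. Proposition \ref{prop:short}, with $g$ the sign of $\Delta$, says that $\sum_{c,i}|\Delta(c,i)|=O(1/n)$. Solving the recursion gives
$$f(c,i)=f(c,0)\frac{k^{-i}}{i!}+\sum_{h<i}\Delta(c,h)\frac{h!}{i!}k^{-(i-h-1)}.$$
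As $\sum_{i>h}h!/i!\le2$, the vector $f(c,\cdot)$ is within $2\sum_h|\Delta(c,h)|$ of a multiple of the law of $X_k$. Comparing total masses, we get
$$\sum_{c,i}\bigl|f(c,i)-\Prob(C_{\le k-1}=c)\,\Prob(X_k=i)\bigr|=O(1/n).$$
Now construct the pairs $(C_k,X_k)$ one after another. At step $k$, couple the law of $C_k$ given $C_{\le k-1}$ optimally with the Poisson law of mean $1/k$. The resulting $X_k$ are independent, and
\begin{equation}\label{eq:agree}
\Prob(C_k\ne X_k)=O(1/n)\qquad(k\le\delta n).
\end{equation}
We have $(X_k-C_k)_+\le\one_{C_k\ne X_k}+X_k(X_k-1)$. Together with \eqref{eq:mean}, this gives
$$\E|C_k-X_k|=\E(C_k-X_k)+2\E(X_k-C_k)_+\le O(1/n)+2/k^2,$$
and (i) follows.

Without the conditioning on signs, (ii) follows from \eqref{eq:agree}. So it suffices to show that changing one entry $\chi_i$ changes the law of $C_{\le b}$ by $O(b/n)$. Obtain $\sigma'$ from $\sigma$ by replacing $\sigma_i$ with $(p\,q)\sigma_i$, for an independent uniform transposition $(p\,q)$. Then $w(\sigma)$ and $w(\sigma')$ agree outside the points $pu(\sigma)^{-1}$ and $qu(\sigma)^{-1}$, where $u$ runs through the prefixes of $w$. Each of these points is uniform and independent of $\sigma$. By \eqref{eq:mean}, it lies on a cycle of $w(\sigma)$ of length at most $b$ with probability $O(b/n)$. The same holds with $\sigma$ and $\sigma'$ interchanged. Hence $w(\sigma)$ and $w(\sigma')$ have the same cycles of length at most $b$, except with probability $O(b/n)$. Conditioning on the signs of $\sigma$ increases this probability by a factor of at most $2^r$.
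\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Apply Lemma \ref{lem:poisson}(i) to the non-power $w$ and to the word $x_1$, with a common $\delta$, and glue the two couplings along $(X_k)$. A permutation has at most $1/\delta$ cycles longer than $\delta n$. So $w(\sigma)$ can be coupled with a uniform permutation $\tau$ such that $\E\sum_k|C_k-C_k(\tau)|=O(1)$. The upper bound now follows from Lemma \ref{lem:merge}.

Any other non-trivial word is $w^m$ with $w$ a non-power and $m\ge2$. By \eqref{eq:mean},
\begin{align*}
\E\cyc(w(\sigma)^m)&=\sum_k\gcd(k,m)\,\E C_k\\
&\ge\Bigl(1+\frac{m-1}m\Bigr)\ln(n)-O_{w,m}(1)\geq\frac32\ln(n)-O_{w,m}(1).
\end{align*}
The first inequality of Lemma \ref{lem:merge} gives the lower bound.
\end{proof}

That invariance under splitting and merging determines the law of the long cycles is a familiar principle at the macroscopic scale \cite{DMZZ,Schramm}. Since Proposition \ref{prop:long} provides invariance in $L^1$, a short direct argument is available.

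\begin{proof}[Proof of Theorem \ref{thm:L1}]
Put $\mu=\mu_{w,\chi}$ and $\nu=\nu_{w(\chi)}$. Both measures are supported on the same coset $\mathcal C$ of $A_n$. Fix a small $\alpha>0$ and let $b=\lfloor\alpha n\rfloor$. Let $\bar\mu$ be obtained by averaging $\mu$ over the fibres of $C_{\le b}$ in $\mathcal C$. Then $\|\bar\mu-\nu\|_1$ is the distance between the laws of $C_{\le b}$ under $\mu$ and $\nu$. This is $O(\alpha)$ by Lemma \ref{lem:poisson}(ii), applied to $w$ and to $x_1$.

Let $\mathcal G$ be the set of $\pi\in\mathcal C$ having a cycle with length in $(\alpha^2n,\alpha n]$. It is a union of fibres, and the same lemma gives
$$\mu(\mathcal C\setminus\mathcal G)\le\exp\Bigl(-\sum_{\alpha^2n<k\le\alpha n}\frac1k\Bigr)+O(\alpha)=O(\alpha)+o(1).$$

For $\pi\in\mathcal G$, select all cycles longer than $\alpha n$. If their number is even, select in addition a longest one among the others. The number $k$ of selected cycles is odd and at most $1+1/\alpha$, and each of them is longer than $\alpha^2n$. Merge them into a single cycle, and let $\hat\mu(\pi)$ be the value of the class function $\mu$ at the resulting permutation. The parity of $\cyc$ is constant on $\mathcal C$, so $C_{\le b}(\pi)$ determines the parity of the number of cycles longer than $\alpha n$. Hence $\hat\mu$ is constant on fibres.

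If $\rho$ is a uniformly random $k$-cycle, then with probability at least $\alpha^{2k}$ it moves exactly one point of each selected cycle. In that case $\mu(\rho\pi)=\hat\mu(\pi)$. Therefore
$$\sum_{\pi\in\mathcal G}|\mu(\pi)-\hat\mu(\pi)|\le\sum_{\substack{k\le1+1/\alpha\\k\text{ odd}}}\alpha^{-2k}\max_{\rho\text{ a $k$-cycle}}\sum_{\pi\in S_n}|\mu(\pi)-\mu(\rho\pi)|.$$
The right side tends to zero by Proposition \ref{prop:long}, because such a $\rho$ is a product of $(k-1)/2$ three-cycles. As $\hat\mu$ is constant on fibres, $\sum_{\mathcal G}|\mu-\bar\mu|\le2\sum_{\mathcal G}|\mu-\hat\mu|\to0$. Altogether $\limsup_n\|\mu-\nu\|_1=O(\alpha)$, and $\alpha$ was arbitrary.
\end{proof}

\section{Proof of the cycle bound (Proposition \ref{prop:cycles})}\label{sec:cycles}

Let $w$ be as in \eqref{eq:form}. We discard unused variables, so that $r\le l$, and we write $pg$ for $p\,g(\sigma)$.

A \emph{half-edge} is a pair $(p,y)$ with $p\in\Omega$ and $y\in\{x_1^{\pm1},\dots,x_r^{\pm1}\}$. The tuple $\sigma$ pairs $(p,x_i)$ with $(px_i,x_i^{-1})$. Such a pair is an \emph{edge}, oriented from $p$ to $px_i$ and labelled $x_i$. As in \cite{BS,EJ,AST}, we \emph{reveal} edges one at a time by looking up the partners of half-edges. After any adaptive sequence of such queries, $\sigma$ is uniform among the tuples containing the edges found. If at most $a<n$ edges are known, then a half-edge that is still unpaired has a prescribed partner with conditional probability at most $1/(n-a)$.

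A \emph{state} is a pair $(p,j)\in\Omega\times\mathbb Z/l$. It lies \emph{over} $p$ and in \emph{layer} $j$. Define a permutation $T$ of the states by
$$(p,j)T=(p\,y_jc_j,\,j+1).$$
The $k$-cycles of $w(\sigma)$ correspond to the cycles of $T$ of length $kl$, and $T$ has no other cycles. The state $(p,j)$ \emph{crosses} an edge: it enters through the half-edge $(p,y_j)$ and leaves through $(py_j,y_j^{-1})$. Each edge is crossed by at most $l$ states.

\subsection{The general bound}

We reveal all edges and follow a potential. The argument is related to the way in which Campion Loth and Mohar \cite{CM} count faces of random embeddings by keeping track of bad partial faces; see also \cite{CHMMS}.

\begin{proof}[Proof of Proposition \ref{prop:cycles}(i)]
Give each half-edge with letter $x_i^{\pm1}$ one \emph{port} for every index $j$ with $y_j\in\{x_i,x_i^{-1}\}$. Call the number of these indices $l_i$, so that $\sum_il_i=l$. For all $p$ and $j$, join port $j$ of $(p,y_j^{-1})$ to port $j+1$ of $(pc_j,y_{j+1})$ by a wire. The wires do not depend on $\sigma$, and every port is an end of exactly one wire. Whenever an edge is revealed, connect the ports of equal index on its two half-edges.

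At each moment, the wires form closed curves and \emph{arcs}, and the ends of the arcs are exactly the ports of the unpaired half-edges. When all edges are known, the closed curves correspond to the cycles of $T$. Call an arc a \emph{loop} if both its ends are on the same half-edge, and put
$$\Phi=\#\{\text{closed curves}\}+\tfrac12\#\{\text{loops}\}.$$
A wire is a loop exactly if $y_{j+1}=y_j^{-1}$ and $pc_j=p$. Thus $\Phi=\kappa/2$ at the start, while $\Phi=\cyc(w(\sigma))$ at the end.

Consider one step. We choose an unpaired half-edge $u$ with letter $x_i$. Its partner $v$ is uniform among the unpaired half-edges with letter $x_i^{-1}$, of which there are $k$, say. Let $B(v)$ be the number of arcs between $u$ and $v$. Let $D(v)$ be the number of pairs of arcs of which the first joins $u$ to some half-edge $z\notin\{u,v\}$ and the second joins $z$ to $v$. We claim that $\Phi$ increases by at most $B(v)+D(v)/2$.

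A new closed curve is composed of old arcs with both ends on $\{u,v\}$. Either one of them joins $u$ to $v$, or all of them are loops. In the latter case there is at least one loop at $u$ and one at $v$, and the disappearance of these two compensates for the new curve. A new loop, at $z$ say, is composed of at least two old arcs. If there are exactly two, they form a pair counted by $D(v)$. If there are more, then an inner one joins $u$ to $v$ or is a loop which disappears. Distinct new curves and loops use distinct old arcs, so the claim follows.

The half-edge $u$ has $l_i$ ports and each $z$ has at most $l$. Summing over all candidates $v$, we get $\sum_vB(v)\le l_i$ and $\sum_vD(v)\le l_i(l-1)$. So the expected increase of $\Phi$ in this step is at most $l_i(l+1)/(2k)$. For each $i$, the number $k$ takes each of the values $n,\dots,1$ once. Summation finishes the proof.
\end{proof}

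\subsection{Non-singular words}

Here $\kappa$ can be of order $n$, and we argue differently. Let $\Gamma$ be the graph on $\Omega$ joining $p$ to $pc_j$ for all $p$ and $j$. It does not depend on $\sigma$ and has degrees at most $2l$. For a set $A$ of edges of $\sigma$, let $V(A)\subseteq\Omega$ be the set of their vertices. Let $v(A)$ be the number of components of the subgraph of $\Gamma$ induced on $V(A)$, and put
$$\ex(A)=|A|-v(A).$$
For a word without constants, $\ex(A)=|A|-|V(A)|$. The following is a version of the standard fact that small subgraphs of a random regular graph are sparse.

\begin{lemma}\label{lem:sparse}
There is $\Lambda=\Lambda(l)$ such that, for $1\le a\le n/2$ and real $z\ge0$, the expected number of sets $A$ with $|A|=a$ and $\ex(A)\ge z$ is at most $\Lambda^a(a/n)^z$.

Consequently, for each $\eta>0$ there is $\delta_0=\delta_0(l,\eta)\in(0,\frac12]$ such that the expected number of sets $A$ with
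\begin{equation}\label{eq:dense}
6/\eta\le|A|\le\delta_0n\quad\text{and}\quad\ex(A)\ge\eta|A|
\end{equation}
is $O(n^{-3})$.
\end{lemma}

\begin{proof}
Fix $v=v(A)\le a-z$. One point in each component can be chosen in at most $\binom nv\le e^a(n/a)^v$ ways. Starting from these points, $V(A)$ is recovered by recording for each of its at most $2a$ elements which $\Gamma$-neighbours belong to it. This gives at most $2^{4la}$ possibilities. Given $V(A)$, there are at most $\binom{4a^2l}{a}\le(4eal)^a$ choices for $A$, and each is present with probability at most $(2/n)^a$. The product of these bounds is $(8e^2l\,16^l)^a(a/n)^{a-v}$. Summing over the at most $a\le2^a$ values of $v$ proves the first assertion.

Choose $\delta_0$ with $\Lambda\delta_0^{\eta/2}\le\frac12$. For $6/\eta\le a\le\delta_0n$ we then have $\Lambda^a(a/n)^{\eta a}\le2^{-a}(a/n)^3$, and the second assertion follows.
\end{proof}

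For a cycle $Z$ of $T$, let $A_Z$ be the set of edges crossed by its states. Let $\theta_Z(e)$ be the number of its states crossing $e$ forwards minus the number crossing $e$ backwards, and put $\|\theta_Z\|=\sum_e|\theta_Z(e)|$.

\begin{lemma}\label{lem:flow}
We have $\E\sum_{|Z|\le n/2}\|\theta_Z\|/|Z|\le2lH_n$.
\end{lemma}

\begin{proof}
For a state $s$, let $t(s)$ be the least $t\geq1$ such that $sT^t$ crosses the same edge as $s$. Call $s$ \emph{direct} if these two crossings have the same direction. In a cyclic sequence of $a$ plus signs and $b$ minus signs, at least $|a-b|$ entries equal their successor. Hence $Z$ contains at least $\|\theta_Z\|$ direct states, and they all satisfy $t(s)\le|Z|$. The sum in the lemma is thus at most $\sum1/t(s)$, taken over the direct states with $t(s)\le n/2$.

Fix $t\le n/2$ and a state $s'=(p,j+1)$. The state $s=s'T^{-1}$ leaves its edge through $v=(pc_j^{-1},y_j^{-1})$, and $v$ does not depend on $\sigma$. Reveal the edges crossed by $s',\dots,s'T^{t-2}$. This determines $s'T^{t-1}$ and the half-edge $u$ through which it enters. If $s$ is direct with $t(s)=t$, then $v$ is still unpaired and its partner is $u$. This has probability at most $2/n$. As there are $ln$ choices of $s'$, the expected number of direct states with $t(s)=t$ is at most $2l$. Now sum over $t$.
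\end{proof}

\begin{lemma}\label{lem:brooks}
If $y_1\cdots y_l\ne1$, then every cycle $Z$ of $T$ of length $kl$ satisfies $\ex(A_Z)\ge0$ and
$$k\le\|\theta_Z\|+15l^2(\ex(A_Z)+1).$$
\end{lemma}

\begin{proof}
We use a counting quasimorphism of Brooks \cite{Brooks}. Let $g$ be a cyclic reduction of $y_1\cdots y_l$. For $h\in\F_r$, let $\phi(h)$ be the number of occurrences of $g$ in the reduced word $h$ minus the number of occurrences of $g^{-1}$, overlaps being allowed. Clearly $\phi(h^{-1})=-\phi(h)$ and $|\phi(h)|\le|h|$. Since $g$ is not conjugate to $g^{-1}$, the word $g^{-1}$ does not occur in $g^k$, so $\phi(g^k)\ge k$. On a product without cancellation, $\phi$ is additive up to an error of at most $l$. Writing $h=ac$, $h'=c^{-1}a'$ and $hh'=aa'$ without cancellation, we obtain $|\phi(hh')-\phi(h)-\phi(h')|\le3l$ for all $h,h'$.

Let $Y$ be the graph with edge set $A_Z$ in which each $\Gamma$-component of $V(A_Z)$ is collapsed to one vertex. The cycle $Z$ traces a closed path in $Y$ which uses every edge and reads $(y_1\cdots y_l)^k\neq1$. So $Y$ is connected and is not a tree. Its first Betti number is $b=\ex(A_Z)+1\ge1$.

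Delete backtracks from this path until it is cyclically reduced. The new path has the same signed crossing numbers, uses each edge at most $l$ times, and lies in the core of $Y$. The core is a union of at most $3b$ edge-disjoint branches, that is, paths whose inner vertices have degree two in the core. (A circle counts as one branch.) So, with a suitable starting point, the path is a concatenation of at most $3lb$ branches and inverse branches, and it reads a conjugate of $g^k$. Let $h_\beta$ be the label of the branch $\beta$ and $\theta_\beta$ the signed number of its traversals. Then
$$k\le\phi(g^k)\le3l(3lb+2)+\sum_\beta\theta_\beta\,\phi(h_\beta)\le15l^2b+\|\theta_Z\|,$$
because $|\phi(h_\beta)|$ is at most the number of edges of $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}(ii)]
Put $\eta=1/(60l^3)$ and take $\delta_0$ from Lemma \ref{lem:sparse}. We sort the cycles $Z$ of $T$, of length $kl$ say, into three classes.

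\emph{Case A: $|Z|>\delta_0n$.} There are at most $l/\delta_0$ such cycles.

\emph{Case B: $|Z|\le\delta_0n$ and $\|\theta_Z\|\ge k/2$.} Here $\|\theta_Z\|/|Z|\ge1/(2l)$. By Lemma \ref{lem:flow}, the expected number of such cycles is at most $4l^2H_n$.

\emph{Case C: $|Z|\le\delta_0n$ and $\|\theta_Z\|<k/2$.} Since $|A_Z|\le kl$, Lemma \ref{lem:brooks} gives $\ex(A_Z)\ge\max(0,2\eta|A_Z|-1)$. So either $|A_Z|<6/\eta$ and $\ex(A_Z)\geq0$, or $A_Z$ satisfies \eqref{eq:dense}. By Lemma \ref{lem:sparse}, the expected number of such sets is bounded in terms of $l$. Each of them equals $A_Z$ for at most $l$ cycles $Z$.
\end{proof}

\section{Proof of the switching estimates (Propositions \ref{prop:short} and \ref{prop:long})}\label{sec:switch}

Now $w\in\F_r$ is a fixed non-power. After conjugating $w$ and renaming or inverting variables, we may assume that $w=y_1\cdots y_l$ is cyclically reduced and $y_1=x_1$. We keep the notation of Section \ref{sec:cycles}, with all $c_j=1$. For $1\le j\le l$ put $u_j=y_1\cdots y_{j-1}$, and let $w_j=u_j^{-1}wu_j$ be the rotation of $w$ that begins with $y_j$. Since $w$ is a non-power and is not conjugate to its inverse,
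\begin{equation}\label{eq:distinct}
\text{the $2l$ words } w_1^{\pm1},\dots,w_l^{\pm1}\text{ are pairwise distinct.}
\end{equation}

\subsection{Segments of trajectories}

A \emph{segment} of length $t\ge1$ from $s$ to $s'$ is a sequence of distinct states $s,sT,\dots,sT^{t-1}$ with $sT^t=s'$. It traces a path without backtracking. Its \emph{endpoints} are the points of $\Omega$ under $s$ and $s'$, and it is \emph{closed at $p$} if both equal $p$. Segments are \emph{disjoint} if they have no state in common.

Disjoint segments can still share edges, but only few. The next lemma is an elementary relative of the $w$-cycle theorem \cite{HW,LW}.

\begin{lemma}\label{lem:overlap}
Let $S$ be the union of $N$ disjoint segments and let $A$ be the set of edges they cross. At most $2l^2(\ex(A)+2N)$ states of $S$ cross the same edge as another state of $S$.
\end{lemma}

\begin{proof}
Call a vertex of the graph $A$ \emph{special} if it is an endpoint of one of the segments or has degree at least three. Only endpoints can have degree one, and $\sum_p(\deg(p)-2)=2\ex(A)$. So there are at most $2\ex(A)+4N$ special vertices.

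Let $s\ne s'$ in $S$ cross the same edge. Follow both segments from this edge in the direction in which $s$ crosses it; this may mean following the segment of $s'$ backwards. The two walks read initial parts of two different words from \eqref{eq:distinct}. So after $i$ common steps, for some $1\le i\le l$, one of the segments ends or the walks separate. In both cases $sT^i$ lies over a special vertex. There are $l$ states over each vertex, and $s$ is determined by $i$ and $sT^i$.
\end{proof}

\begin{lemma}\label{lem:longseg}
Let $N\ge1$, $B\ge0$ and $\varepsilon>0$. There are $K,\delta>0$ and, for each $n$, an event $\mathcal S$ of probability $1-O(n^{-3})$ with the following property. Fix states $s_i,s_i'$ and integers $K\le t_i\le\delta n$ for $1\le i\le N$, and condition on the presence of a given set $U$ of at most $B$ edges. Then the probability that $\mathcal S$ holds and that there are pairwise disjoint segments of length $t_i$ from $s_i$ to $s_i'$ is at most $(1+\varepsilon)n^{-N}$.
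\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ with $(1-\gamma)^{-2N}\le1+\varepsilon$ and put $\eta=\gamma/(4Nl^2)$. Let $\mathcal S$ be the event that no set satisfies \eqref{eq:dense}. Take
$$K\ge\max\{6l/\eta,\ 2(lB+4Nl^2)/\gamma\},\qquad\delta=\min\{\delta_0,\gamma\}/(N+1).$$
We may assume $t_1\le\dots\le t_N$. The $i$-th \emph{walk} consists of the steps $s_iT^h$ for $0\le h<t_i$. Call such a step \emph{fresh} if its edge is not in $U$, is not crossed by an earlier walk, and is not crossed at another step of the $i$-th walk. Let $\mathcal E_i$ be the event that $s_iT^{t_i}=s_i'$ and at least $(1-\gamma)t_i$ steps of the $i$-th walk are fresh.

The event in the lemma implies every $\mathcal E_i$. Indeed, the set $A$ of edges of the first $i$ segments satisfies $t_i/l\le|A|\le Nt_i$, so $\ex(A)<\eta Nt_i$ on $\mathcal S$. By Lemma \ref{lem:overlap}, the number of steps of the $i$-th walk that are not fresh is at most $lB+2l^2(\eta Nt_i+2N)\le\gamma t_i$.

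Reveal the first $i-1$ walks, which decides $\mathcal E_1,\dots,\mathcal E_{i-1}$. Fix $0\le h<t_i$. Reveal $h$ steps forwards from $s_i$ and $t_i-h-1$ steps backwards from $s_i'$. If $s_iT^{t_i}=s_i'$ and step $h$ is fresh, then the edge of this step is still unknown, but both its half-edges are now prescribed. At most $B+N\delta n\le\gamma n$ edges are known, so this has conditional probability at most $1/((1-\gamma)n)$. Summing over $h$, we find that the probability of $\mathcal E_i$, given the first $i-1$ walks, is at most
$$\frac1{(1-\gamma)t_i}\cdot\frac{t_i}{(1-\gamma)n}=\frac1{(1-\gamma)^2n}.$$
Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:twoseg}
There is $\delta>0$ such that the following holds uniformly for prescribed initial states, terminal states and lengths at most $\delta n$.
\begin{enumerate}[(i)]
\item A segment with the prescribed data exists with probability $O(n^{-1})$.
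\item The probability that there are two disjoint segments with the prescribed data, whose joint edge set $A$ has at most $|A|-2$ vertices other than endpoints, is $O(n^{-2})$.
\end{enumerate}
Moreover, a fixed non-trivial element of $\F_r$ fixes a given point with probability $O(n^{-1})$.
\end{lemma}

\begin{proof}
For paths of bounded length, the labelled graph they trace has boundedly many possible shapes. A shape with $a$ edges and $v$ vertices other than endpoints occurs with probability $O(n^{v-a})$. For a single non-trivial path without backtracking we have $v\le a-1$, whether it is closed or not. This proves the last assertion, as well as (i) and (ii) for bounded lengths. For large lengths, (i) follows from Lemma \ref{lem:longseg}.

In (ii), let the lengths be $t_1\le t_2$. Let $K_1$ and $K_2$ be the constants of Lemma \ref{lem:longseg} for $(N,B,\varepsilon)=(2,0,1)$ and $(1,K_1,1)$. If $t_1\ge K_1$, that lemma applies directly. If $t_1<K_1$ and $t_2\ge K_2$, use (i) for the first segment, condition on its edges, and apply that lemma to the second. In both cases the failure of $\mathcal S$ adds $O(n^{-3})$. In the remaining case both lengths are bounded.
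\end{proof}

\subsection{Switching two edges}

Switchings are a standard tool for counting short cycles in random regular graphs \cite{MWW}, and Johnson \cite{Johnson} combined them with Stein's method. In our situation one switch reroutes several trajectories at once, and we first describe how.

Put $J^+=\{j\mid y_j=x_1\}$ and $J^-=\{j\mid y_{j-1}=x_1^{-1}\}$. These sets are disjoint because $w$ is cyclically reduced, and $1\in J^+$. Let $J$ be their union. Given $\rho\in S_n$ with support $P$, call the states in $P\times J$ \emph{marks}. The \emph{gap} at a mark is the segment from it to the next mark on its $T$-cycle. Distinct gaps are disjoint.

Let $R^\pm$ send $(p,j)$ to $(p\rho^{\pm1},j)$ for $j\in J^\pm$ and fix all other states, and put $R=R^-R^+$. The permutation of the states that belongs to the \emph{switched} tuple $\sigma'=(\rho\sigma_1,\sigma_2,\dots,\sigma_r)$ is
$$T'=R^+TR^-=(R^-)^{-1}(RT)R^-.$$
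The map $R^-$ moves only marks, preserves every layer, fixes layer $1$ pointwise and commutes with $R$. Such a relabelling affects none of the properties considered below, so we may compute with $RT$ in place of $T'$. Cycles without marks are unchanged, and for the others the rule is:
\begin{equation}\label{eq:rule}
\text{on arriving at a mark $s$, continue along the old gap at $sR$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Choose $\delta$ so that Lemma \ref{lem:twoseg} applies to lengths up to $l\delta n$. For $p\ne q$ take $\rho=(p\,q)$, and call a gap \emph{short} if its length is at most $kl$. Consider the triples $(\sigma,p,q)$ with $p\ne q$ for which there is exactly one short gap, and this gap has length $kl$ and leads to $(p,1)$. Let $\mathcal X$ be the set of those for which it starts at $(p,1)$, and $\mathcal Y$ the set of those for which it starts at $(q,1)$.

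By \eqref{eq:rule}, the involution $(\sigma,p,q)\mapsto(\sigma',p,q)$ exchanges $\mathcal X$ and $\mathcal Y$. On $\mathcal X$, exactly one $T$-cycle of length at most $kl$ contains a mark, and it has length $kl$. On $\mathcal Y$ there is none. Hence
\begin{equation}\label{eq:XY}
\frac1n\sum_{p,q}\E[\one_{\mathcal X}\,g(C_{\le k}-e_k)]=\frac1n\sum_{p,q}\E[\one_{\mathcal Y}\,g(C_{\le k})].
\end{equation}
Let $\mathcal X^*\supseteq\mathcal X$ be the set of all triples for which $p$ lies on a $k$-cycle of $w(\sigma)$. Let $\mathcal Y^*\supseteq\mathcal Y$ be the set of all triples with $qw^k=p$. In both we allow $p=q$. With $\mathcal X^*$ and $\mathcal Y^*$ in place of $\mathcal X$ and $\mathcal Y$, the two sides of \eqref{eq:XY} become the two main terms in the proposition. So it suffices to show that the expected number of pairs $(p,q)$ with $(\sigma,p,q)$ in $\mathcal X^*\setminus\mathcal X$ or in $\mathcal Y^*\setminus\mathcal Y$ is $O(k)$.

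We begin with $\mathcal X^*\setminus\mathcal X$. Let $Z$ be the $T$-cycle of $(p,1)$.

\emph{Case A.1: some state over $q$ is at most $kl$ steps of $T^{\pm1}$ away from a state over $p$.} This includes $p=q$. By Lemma \ref{lem:twoseg}(i), the expected number of points $p$ on $k$-cycles is $O(1)$. For each of them there are $O(k)$ such points $q$.

Outside Case A.1, every short gap is closed at $p$ or at $q$, and $Z$ has no mark over $q$. Either $Z$ contains a second mark over $p$, or $Z$ is a gap and there is another short gap. This leaves two cases.

\emph{Case A.2: there are disjoint segments closed at $p$, starting at $(p,1)$ and at $(p,j)$ with $j\ne1$, whose union contains $Z$.} Their lengths are $(t,kl-t)$ or $(kl,t)$ with $t\le kl$, so there are $O(k)$ choices of lengths and layers. We claim that the connected graph $A$ which they trace has first Betti number at least two. Otherwise the labels of the closed paths at $p$ in $A$ form a cyclic group containing $w^k$, which must lie in $\langle w\rangle$. The second segment then reads a non-trivial power of $w$, so $w_j=w^{\pm1}$, contrary to \eqref{eq:distinct}. Thus Lemma \ref{lem:twoseg}(ii) applies, and the expected number of pairs is $n^2\cdot O(k)\cdot O(n^{-2})=O(k)$.

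\emph{Case A.3: $p\neq q$, and there is a segment of length at most $kl$ which is closed at $q$ and disjoint from $Z$.} Each component of the graph $A$ traced by this segment and $Z$ contains a cycle. So $A$ has at most $|A|$ vertices, two of which are endpoints. Lemma \ref{lem:twoseg}(ii) again gives $O(k)$.

Now we turn to $\mathcal Y^*\setminus\mathcal Y$.

\emph{Case B.1: some segment of length at most $kl$ is closed at $p$ or at $q$.} By Lemma \ref{lem:twoseg}(i), the expected number of points with such a segment is $O(k)$. Since $qw^k=p$, each of $p$ and $q$ determines the other.

\emph{Case B.2: there is no such segment.} Then $p\ne q$, and the $kl$ steps from $(q,1)$ to $(p,1)$ form a gap. There is a second short gap, and its endpoints are $p$ and $q$ in some order. If the graph $A$ traced by the two gaps were a tree, they would follow the same path. The second gap would then read $w^k$ from a layer $j\ne1$, or it would read $w^{-k}$. Both are excluded by \eqref{eq:distinct}. So $A$ has at most $|A|$ vertices, two of which are endpoints. There are $O(k)$ choices of lengths and layers, and Lemma \ref{lem:twoseg}(ii) gives $O(k)$ once more.
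\end{proof}

\subsection{Switching three edges}

To prove Proposition \ref{prop:long}, we look for switches whose only effect on the cycle type comes from layer $1$. We will count them with the following lemma. It says that neighbouring points occupy independent positions on the cycles of $w(\sigma)$, up to errors $o(n)$. Put $L=\lfloor n/\ln(n)\rfloor$.

\begin{lemma}\label{lem:decouple}
Let $g_1,\dots,g_N\in\F_r$ be such that the cosets $g_i\langle w\rangle$ are distinct. Choose $p\in\Omega$ and $t_1,\dots,t_N\in\{1,\dots,L\}$ uniformly and independently. Let $\lambda_\sigma$ be the law of $(pg_iw^{t_i})_{i\le N}$ for given $\sigma$, and let $\lambda$ be the uniform measure on $\Omega^N$. Then $\E\|\lambda_\sigma-\lambda\|_1\to0$.
\end{lemma}

\begin{proof}
Call $p$ \emph{good} if the points $pg_iw^t$ with $i\le N$ and $|t|\le L$ are pairwise distinct. If $p$ is not good, then $pg_iw^t=pg_j$ for some $i,j$ and $0\le t\le2L$ with $(i,t)\ne(j,0)$. Take $t$ minimal. For bounded $t$ this has probability $O(1/n)$, because $g_iw^tg_j^{-1}\ne1$. For larger $t$, there is a segment of length $tl$ from $(pg_i,1)$ to $(pg_j,1)$. Reveal the paths that read $g_i$ and $g_j$ from $p$, apply Lemma \ref{lem:longseg} to this one segment, and sum over $t$. We find that $p$ is good with probability $1-O(L/n)$.

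Let $\lambda_\sigma'\le\lambda_\sigma$ be the contribution of the good points $p$, so that $\E\|\lambda'_\sigma\|_1\to1$. We have
$$\|\lambda'_\sigma\|_2^2=\frac1{n^2}\sum_{p,p'\text{ good}}\ \sum_{z}\omega(z)\,\one[\,pg_iw^{z_i}=p'g_i\text{ for all }i\,].$$
Here $z$ ranges over the integer vectors with all $|z_i|<L$, and $\omega(z)=\prod_i\frac{L-|z_i|}{L^2}$ is a probability vector bounded by $L^{-N}$. For given $p$ and $p'$ at most one $z$ contributes, so the whole expression is at most $L^{-N}$.

Fix $\varepsilon>0$ and take $K$ and $\mathcal S$ from Lemma \ref{lem:longseg} with $B=2\sum_i|g_i|$. The complement of $\mathcal S$ contributes $O(n^{-3}L^{-N})=o(n^{-N})$ to the expectation. If some $|z_i|<K$, then $p$ leaves only $O(K)$ possibilities for $p'$. So these terms contribute $O(Kn^{-1}L^{-N})=o(n^{-N})$.

For each remaining term, reveal the paths that read $g_1,\dots,g_N$ from $p$ and from $p'$. The term requires segments of lengths $l|z_i|$ between $(pg_i,1)$ and $(p'g_i,1)$, in the directions given by the signs of the $z_i$. They are disjoint because $p$ is good. The probability that this happens and $\mathcal S$ holds is at most $(1+\varepsilon)n^{-N}$ for large $n$. As $\varepsilon$ was arbitrary, $\E\|\lambda_\sigma'\|_2^2\le(1+o(1))n^{-N}$. By the Cauchy--Schwarz inequality,
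$$\E\|\lambda'_\sigma-\lambda\|_1^2\le n^N\,\E\|\lambda'_\sigma\|_2^2-2\,\E\|\lambda'_\sigma\|_1+1\le o(1).$$
Since $\E\|\lambda_\sigma-\lambda'_\sigma\|_1\to0$, the lemma follows.
\end{proof}

For a triple $\bp=(p_1,p_2,p_3)$ of distinct points, put $\rho_{\bp}=(p_1\,p_2\,p_3)$ and $\bar\bp=(p_1,p_3,p_2)$. For $\pi\in S_n$, let $a(\pi,\bp)$ be the least $a\ge1$ with $p_1\pi^{-a}\in\{p_1,p_2,p_3\}$. The map
\begin{equation}\label{eq:inv}
(\pi,\bp)\mapsto(\rho_{\bp}\pi,\bar\bp)
\end{equation}
is an involution. It preserves $a$ and commutes with simultaneous conjugation by $S_n$.

We switch with $\rho=\rho_{\bp}$. The three marks in layer $1$ are the \emph{main marks}, and the others are \emph{side marks}. Enumerate $J\setminus\{1\}=\{j_1,\dots,j_m\}$, where $m\ge0$. Call $(\sigma,\bp)$ \emph{neutral} if the following two conditions hold.
\begin{enumerate}[(a)]
\item All side marks lie on the segment that leads to $(p_1,1)$ from the preceding main mark on its cycle, which may be $(p_1,1)$ itself.
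\item This segment meets first the three marks of layer $j_1$, then those of layer $j_2$, and so on. Within each layer it meets them in an order of the form $s,sR,sR^2$.
\end{enumerate}
Condition (b) allows $3^m$ orders of the $3m$ side marks.

\begin{lemma}\label{lem:neutral}
If $(\sigma,\bp)$ is neutral, then so is $(\sigma',\bar\bp)$, and the pairs $(w(\sigma'),\bar\bp)$ and $(\rho_{\bp}w(\sigma),\bar\bp)$ are simultaneously conjugate.
\end{lemma}

\begin{proof}
Let $s,sR,sR^2$ be the side marks of one layer, in the order in which they are met. Apply \eqref{eq:rule}. After the switch, a trajectory arriving at $s$ follows the gap at $sR$ and reaches $sR^2$. Then it follows the gap at $s$ and reaches $sR$. Then it leaves along the gap at $sR^2$. It has thus used the same three gaps as before, and it goes on to the same mark as before. It has met the three marks in the order $s,sR^{-1},sR^{-2}$. The triple $\bar\bp$ gives rise to $R^{-1}$ in place of $R$, so $(\sigma',\bar\bp)$ is neutral.

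It also follows that, for $p\in P=\{p_1,p_2,p_3\}$, the orbit of $p$ under $w(\sigma')$ first returns to $P$ at the same point and after the same time as the orbit of $p\rho$ under $w(\sigma)$. The cycles avoiding $P$ carry no marks and are unchanged. The permutation $\rho\,w(\sigma)$ has the same description, and these data determine the pair up to simultaneous conjugation.
\end{proof}

Put $\beta(\pi,\bp)=\frac{3^m}{(3m)!}\bigl(a(\pi,\bp)/n\bigr)^{3m}\in[0,1]$. Up to $O(1/n)$, this would be the probability of (a) and (b) if the side marks were placed independently at random. From now on $\bp$ is uniform and independent of $\sigma$. A function $F(\pi,\bp)$ is \emph{invariant} if it is unchanged by simultaneous conjugation. We write $\E_\chi$ and $\Prob_\chi$ for expectation and probability conditioned on $\sigma$ having signs $\chi$.

\begin{lemma}\label{lem:count}
Uniformly over invariant functions $F$ with $|F|\le1$,
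$$\E_\chi\bigl[F(w(\sigma),\bp)\,\one_{(\sigma,\bp)\text{ neutral}}\bigr]=\E_\chi\bigl[F(w(\sigma),\bp)\,\beta(w(\sigma),\bp)\bigr]+o(1).$$
\end{lemma}

\begin{proof}
Fix $M\ge1$. For given $\sigma$, the substitution $\bp\mapsto\bp w^h$ preserves the law of $\bp$ and the values of $F$ and $\beta$. So the two expectations differ by at most $2^r\,\E|\Xi|$, where
$$\Xi=\frac1M\sum_{h=0}^{M-1}\one_{(\sigma,\bp w^h)\text{ neutral}}-\beta(w(\sigma),\bp).$$
It is enough to show that $\E|\Xi|\le M^{-1/2}+o(1)$. At a cost of $O(1/n)$ we may treat $p_1,p_2,p_3$ as independent.

Let $G$ be the family consisting of $1$ and the elements $w^hu_j^{-1}$ with $0\le h<M$ and $j\in J\setminus\{1\}$. Its members lie in distinct cosets $g\langle w\rangle$. To see this, note that $1=w^0u_1^{-1}$, and suppose that $w^{h-h'}=u_{j'}^{-1}w^zu_j$ for some $z\in\mathbb Z$. The right side has reduced length $|zl+j-j'|$, which forces $j=j'$. Then $w^{h-h'}=w_j^z$, and for $j\ne1$ this forces $h=h'$ by \eqref{eq:distinct}.

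For $i\in\{1,2,3\}$ and $g\in G$ put $q_{i,g}=p_igw^{t_{i,g}}$, with independent uniform $t_{i,g}\in\{1,\dots,L\}$. Apply Lemma \ref{lem:decouple} to each $p_i$. It shows that the joint law of $\sigma$ and all the $q_{i,g}$ is within $o(1)$ in $L^1$ of the \emph{product model}, in which these points are uniform and independent of each other and of $\sigma$. In particular, with probability $1-o(1)$, no two of the points are related by a power $w^t$ with $|t|\le2L$. Assume that this is so and that $L\ge M$.

Fix $h<M$ and consider the marks of $\bp w^h$. The main mark $(p_iw^h,1)$ is at most $lL$ steps of $T^{\pm1}$ away from $(q_{i,1},1)$. The side mark $(p_iw^h,j)=(p_iw^hu_j^{-1},1)T^{j-1}$ is at most $lL$ steps away from $(q_{i,g},1)$, where $g=w^hu_j^{-1}$. Hence the marks lie on the same cycles, in the same cyclic order, as the corresponding states $(q_{i,g},1)$.

Put $\mathbf q=(q_{1,1},q_{2,1},q_{3,1})$ and $a=a(w(\sigma),\mathbf q)$. Then $|a-a(w(\sigma),\bp)|\le L$. Moreover, $(\sigma,\bp w^h)$ is neutral if and only if the following event $\mathcal N_h$ occurs: the $3m$ points $q_{i,g}$ with $g=w^hu_j^{-1}$, $j\in J\setminus\{1\}$, are distinct, lie among $q_{1,1}w^{-(a-1)},\dots,q_{1,1}w^{-1}$, and appear there in one of the $3^m$ allowed orders. Thus, with probability $1-o(1)$,
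$$\Xi=\frac1M\sum_{h<M}\one_{\mathcal N_h}-\beta(w(\sigma),\mathbf q)+O(L/n).$$
In the product model, given $\sigma$ and $\mathbf q$, the events $\mathcal N_0,\dots,\mathcal N_{M-1}$ are independent. Each has probability $3^m\binom{a-1}{3m}n^{-3m}=\beta(w(\sigma),\mathbf q)+O(1/n)$. The average of their indicators has conditional variance at most $1/M$, which gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Put $\mu=\mu_{w,\chi}$ and let $F(\pi,\bp)$ be the sign of $\mu(\pi)-\mu(\rho_{\bp}\pi)$. Since $\mu$ is a class function, $F$ is invariant. It changes sign under \eqref{eq:inv}.

The involution $(\sigma,\bp)\mapsto(\sigma',\bar\bp)$ preserves the uniform measure and the signs of the $\sigma_i$. By Lemma \ref{lem:neutral}, it maps the set of neutral pairs to itself and reverses the sign of $F(w(\sigma),\bp)$ on this set. So the left side in Lemma \ref{lem:count} is zero. Using \eqref{eq:inv} as a change of variables, we conclude that
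$$\E_{\bp}\sum_\pi\beta(\pi,\bp)\,|\mu(\pi)-\mu(\rho_{\bp}\pi)|=2\,\E_{\bp}\sum_\pi\beta(\pi,\bp)F(\pi,\bp)\,\mu(\pi)=o(1).$$

It remains to remove the weight $\beta$. Fix a small $\alpha>0$. Where $a(\pi,\bp)>\alpha n$, the weight is bounded below independently of $n$. By \eqref{eq:inv}, the other terms contribute at most $2\,\Prob_\chi(a(w(\sigma),\bp)\le\alpha n)$ to the unweighted average. If $a(w(\sigma),\bp)\le\alpha n$, then $p_1$ lies on a cycle of length at most $\alpha n$, or one of $p_2,p_3$ is among its $\lfloor\alpha n\rfloor$ predecessors. By \eqref{eq:mean}, this has probability $O(\alpha)$. As $\alpha$ was arbitrary,
$$\E_{\bp}\sum_\pi|\mu(\pi)-\mu(\rho_{\bp}\pi)|\to0.$$
All $3$-cycles are conjugate, so the inner sum does not depend on $\bp$.
\end{proof}

\section{The role of the symmetrization}

Conjecture 1 of \cite{AST} states that $d(\Sigma(\mu_{w_n}),\mu_{w_n})\to0$ for regular words $w_n\in S_n\ast\F_r$ of bounded length. It fails already in length two, so $\Sigma$ cannot be removed from Theorem \ref{thm:main}(i).

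\begin{example}\label{ex:counter}
Let $n\ge4$ be even, let $c\in S_n$ be an involution without fixed points, and put $w_n=x_1^{-1}cx_1c$. This word is cyclically reduced, and all critical constants of $w_n^2$ equal $c$. So it is regular. The function $f(\pi)=d((\pi c)^2,1)$ is $2$-Lipschitz and vanishes on all values of $w_n$. Its mean under $\unif$ is $1-2/n$. Hence $d(\mu_{w_n},\unif)\ge\frac12-\frac1n$, and Theorem \ref{thm:main} gives
$$d(\Sigma(\mu_{w_n}),\mu_{w_n})\ge\frac12-\frac{1+8H_n}n.$$
\end{example}

\begin{remark}
The example is singular and uses a constant of bounded order. We do not know whether $\Sigma$ can be omitted for non-singular words, or for regular words obtained from a fixed element of $\F_2$ by substituting an $n$-cycle for one variable. The latter is the case needed for the application to simultaneous equidistribution in \cite[Section 4]{AST}.
\end{remark}

\begin{remark}
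Our optimality statements concern the dependence on $n$ only. We do not claim that the factor $l^2$ is best possible, and the constant $K_l$ produced by the proof grows faster than any polynomial in $l$. We have also not determined the speed of convergence in Theorem \ref{thm:L1}.
\end{remark}

\end{document}
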